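# Precise Mixed Choice Subtyping, Simply

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subtyping relation is *precise* if it relates two types exactly when processes of the first can stand in for processes of the second. Masters and Yoshida proved preciseness for mixed choice multiparty session types with delegation, session creation and interleaving. This paper gives a simpler, self-contained proof of their theorem. We show that a single process, which passes an endpoint back and forth forever, inhabits every session type, so recursive characteristic processes are unnecessary. We replace their scheduler by a small *tester*, in which one participant at a time faces the endpoint under test and then names its successor. Completeness follows by checking that the pairs of types which no tester separates form a simulation.

## 1 Introduction

**Preciseness.** A subtyping $\leqslant$ is *sound* if $T'\leqslant T$ guarantees that a process of type $T'$ behaves well in every context that expects type $T$. It is *complete* if the converse holds, and *precise* if both do [7]. Preciseness is known for binary sessions with delegation [2] and for a single multiparty session [3,5].

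**Mixed Choice and Delegation.** In a *mixed choice*, a participant offers inputs and outputs to several partners at once [9]. Masters and Yoshida [8] proved that mixed choice subtyping is precise for the full session $\pi$-calculus, where bad behaviour means an error or a *three-party lock*. Most of the work lies in completeness. Their proof builds a scheduler that commands the other participants. It defines characteristic processes by recursion on types and on the nesting of payloads, and characterises $\not\leqslant$ by thirteen inductive rules. Two fidelity lemmas and an induction over these rules then combine the constructions.

**The first obstacle** to a short proof is that a counterexample must be typed along all its branches, although only one execution matters. We fill the other branches with a *sink*, one fixed process that has every session type. A counterexample can then be built backwards from the fault, one communication at a time.

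**The second obstacle** is that a mixed choice lets several partners act on the tested endpoint $p$ at once. We let only one of them, the *leader*, face $p$, while the others listen to the leader. After its turn, the leader announces the next type expected of $p$ and the next leader. If $p$ cannot answer the leader, this arrangement is already a three-party lock.

**Contributions.** We prove operational preciseness (Thm. 4.10) and denotational preciseness (Cor. 4.11) for the calculus, typing system and notion of bad behaviour of [8]. No lemma of [8] is assumed. The completeness proof is contained in §4:

- **[Step 1]** A sink inhabits every session type (Lem. 4.3).
- **[Step 2]** Every type has a safe and live tester (Lem. 4.5).
- **[Step 3]** Mismatches and locks between types give faulty processes, and faults propagate backwards (Lems. 4.8 and 4.9).
- **[Step 4]** The pairs that testers do not separate form a simulation (Thm. 4.10).

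§2 and §3 recall the definitions. Soundness is the usual subject reduction argument, given in full in Appendix A.

## 2 Mixed Choice Multiparty Processes

This section recalls the calculus of [8] and its two kinds of bad behaviour.

**Syntax and Semantics.** We write $s,u$ for sessions, $p,q,r,a,b$ for roles and $m$ for labels. A *direction* $\dagger$ is $!$ or $?$, and $\bar\dagger$ is the opposite direction. A *channel* $c$ is a variable $y$ or an *endpoint* $s[p]$.

Expressions $e$ are built from variables $x$, integers and booleans with $=$, $<$, $\mathsf{succ}$ and $\mathsf{neg}$, and have the usual typing and evaluation $e\downarrow v$. Applying $<$ or $\mathsf{succ}$ to a boolean evaluates to $\mathsf{err}$. A closed expression of type $\mathsf{int}$ or $\mathsf{bool}$ evaluates only to a value of that type.

**Definition 2.1 (Processes).** With $w$ a channel or an expression, and $z$ a variable of either kind:

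$$
\begin{aligned}
\pi &::= c[q]!m\langle w\rangle \;\big|\; c[q]?m(z)\\
P &::= \mathbf 0 \;\big|\; X \;\big|\; \mu X.P \;\big|\; (P\mid P) \;\big|\; (\nu s)P \;\big|\; \mathsf{if}\ e\ \mathsf{then}\ P\ \mathsf{else}\ P \;\big|\; \textstyle\sum_{i\in I}\pi_i.P_i \;\big|\; \mathsf{err}
\end{aligned}
$$

Sums are finite and nonempty, and recursion is guarded. The channel $c$ is the *subject* of $\pi$, and $\mathrm{chan}(P)$ is the set of free channels of $P$. Bound names are kept distinct from all other names, including those in typing contexts. A *reduction context* $\mathbb C$ is $[\,]$ or $(\nu\vec s)([\,]\mid P)$.

**Definition 2.2 (Reduction).** The relation $\equiv$ is generated by the commutative monoid laws for $\mid$ and $\mathbf 0$, by $(\nu s)\mathbf 0\equiv\mathbf 0$, by swapping restrictions, and by scope extrusion. The preorder $\Rrightarrow$ also allows $\mu X.P\Rrightarrow P\{\mu X.P/X\}$. Both are closed under parallel composition and restriction. Reduction $\to$ is the closure of the following rules under $\Rrightarrow$ and reduction contexts.

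- **[Com]** $(s[a][b]!m\langle w\rangle.P+\cdots)\mid(s[b][a]?m(z).Q+\cdots)\to P\mid Q\{w/z\}$, if $w$ is an endpoint and $z$ a channel variable. Likewise if $w$ is an expression and $z$ an expression variable, in which case the value of $w$ is substituted.
- **[E-Sort]** The same two sums reduce to $\mathsf{err}$ if exactly one of $w,z$ is a channel.
- **[E-Lab]** Two parallel sums reduce to $\mathsf{err}$ if one has a prefix $s[a][b]!m$, and the other has inputs $s[b][a]?$ but none labelled $m$.
- **[Cond], [E-Cond]** A conditional selects a branch if its test evaluates to a boolean, and reduces to $\mathsf{err}$ if it evaluates to another value.
- **[E-Eval]** A sum with an output of $e$ reduces to $\mathsf{err}$ if $e\downarrow\mathsf{err}$.

We write $\to^*$ for the reflexive and transitive closure of ${\to}\cup{\Rrightarrow}$.

**Three-Party Locks.** The inductive predicate $\mathrm{top}(P,c,q\dagger)$ says that $P$ can begin using $c$ only with a prefix $c[q]\dagger$.

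- It holds of $\mathbf 0$ and $X$.
- It holds of $\mu X.P$, $(\nu s)P$ and $P\mid Q$ if it holds of their immediate subterms.
- It holds of a sum if, for every summand $\pi.P$, either $\pi$ has the form $c[q]\dagger$, or $c$ does not occur in $\pi$ and $\mathrm{top}(P,c,q\dagger)$.

There is no clause for conditionals in [8]. Our proofs are valid with or without the clause that requires the predicate of both branches.

**Definition 2.3 (3-plocks and Faults).** The process $\mathbb C[(\nu s)Q]$ has a *3-plock from* $s[p]$ if $Q=\sum_i\pi_i.Q_i\mid Q'$ with $s[p]\notin\mathrm{chan}(Q')$, each $\pi_i$ has the form $s[p][q_i]\dagger_i$, and for each $i$ there are $r_i,\dagger_i'$ with $\mathrm{top}(Q,s[q_i],r_i\dagger'_i)$ such that:

- **(L1)** if $r_i=p$, then $\dagger_i'=\dagger_i$;
- **(L2)** if $r_i\ne p$, then $\mathrm{top}(Q,s[r_i],p\dagger''_i)$ for some $\dagger_i''$.

A process is *faulty* if it reaches, by $\to^*$, some $\mathbb C[\mathsf{err}]$ or a process with a 3-plock.

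Thus "not faulty" is "safe and 3-plock free" in the terminology of [8]. Reduction contexts compose up to $\equiv$. Hence, **if $Q$ is faulty and $P\to^*\mathbb C[Q]$, then $P$ is faulty.**

## 3 Types, Subtyping and Typing

This section recalls the typing system and states its type soundness theorem.

**Definition 3.1 (Types).**

$$S::=\mathsf{int}\;\big|\;\mathsf{bool}\;\big|\;T\qquad\qquad T::=\mathsf{end}\;\big|\;\textstyle\sum_{i\in I}q_i\dagger_i m_i(S_i).T_i\;\big|\;\mu\mathbf t.T\;\big|\;\mathbf t$$

The types $\mathsf{int}$ and $\mathsf{bool}$ are *basic*. Sums are finite and nonempty, with distinct triples $q_i\dagger_im_i$. Payloads $S_i$ are closed and recursion is guarded.

We identify closed types with the same infinite unfolding. Nothing is lost, since such types have the same transitions and subsumption converts between them. A finite system of guarded equations with closed payloads therefore defines types.

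We write $q\dagger m(S).V\prec T$ for a branch of $T$, and call $q\dagger$ a *head* of $T$. The set of heads is $\mathrm{hd}(T)$, so $\mathrm{hd}(\mathsf{end})=\emptyset$. An omitted payload is $\mathsf{int}$.

**Definition 3.2 (Subtyping).** A relation $\mathcal S$ on closed types is a *simulation* if, whenever $W\,\mathcal S\,U$, either $W=U$ is basic, or both are session types and:

- **(S1)** $\mathrm{hd}(W)=\mathrm{hd}(U)$;
- **(S2)** if $W$ has a branch $q!m$ then so does $U$, and if $U$ has a branch $q?m$ then so does $W$;
- **(S3)** if $q\dagger m(S').V'\prec W$ and $q\dagger m(S).V\prec U$, then $V'\,\mathcal S\,V$; moreover $S'\,\mathcal S\,S$ if $\dagger={?}$, and $S\,\mathcal S\,S'$ if $\dagger={!}$.

*Subtyping* $\leqslant$ is the largest simulation.

This is the relation of [8]. The coinductive rules there unfold recursion, split sums into two or more blocks, and compare blocks that have a single head. Unfolding and splitting terminate, and (S1)–(S3) for the blocks give (S1)–(S3) for the sums. Conversely, sums related by a simulation can be split by heads.

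The identity and ${\leqslant}\circ{\leqslant}$ are simulations, so $\leqslant$ is a preorder.

**Definition 3.3 (Correct Contexts).** A *typing context* $\Delta$ is a finite map from channels to closed session types. It enables an *$m$-step* from $s[a]$ to $s[b]$, where $a\neq b$, if

$$b!m(S).V\prec\Delta(s[a]),\qquad a?m(S').V'\prec\Delta(s[b]),\qquad S'\leqslant S.$$

The step changes these two types to $V$ and $V'$.

- $\Delta$ is *safe* if every reachable context in which $s[a]$ has a branch $b!m$ and $s[b]$ has the head $a?$ enables an $m$-step from $s[a]$ to $s[b]$.
- A finite or infinite path $\Delta_0\to\Delta_1\to\cdots$ is *fair* if every step enabled in $\Delta_n$ shares an endpoint with a step $\Delta_k\to\Delta_{k+1}$ for some $k\ge n$.
- The path is *live* if every endpoint whose type in $\Delta_n$ is not $\mathsf{end}$ belongs to a step enabled in some $\Delta_k$ with $k\geq n$.

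We call $\Delta$ *correct* if it is safe and all fair paths from it are live.

**Typing System.** An environment $\Gamma$ gives basic types to expression variables and typing contexts to process variables. We use three notations.

- $\mathrm{act}(\Delta)$ is the set of channels whose type is not $\mathsf{end}$.
- $\mathrm{chan}(P,\Gamma)$ is the union of $\mathrm{chan}(P)$ and the domains of $\Gamma(X)$ for $X$ free in $P$.
- $\Delta\sqsubseteq\Delta'$ means that $\Delta'$ arises from $\Delta$ by passing to supertypes and adding entries of type $\mathsf{end}$.

**Definition 3.4 (Typing).** Commas denote disjoint union. In [Res], $\Delta_s$ consists of all the entries for the session $s$.

$$
\frac{}{\Gamma\vdash\mathbf 0:\emptyset}\,[\mathrm{Nil}]\qquad
\frac{}{\Gamma,X{:}\Delta\vdash X:\Delta}\,[\mathrm{Var}]\qquad
\frac{\Gamma,X{:}\Delta\vdash P:\Delta\qquad\mathrm{act}(\Delta)\subseteq\mathrm{chan}(\mu X.P,\Gamma)}{\Gamma\vdash\mu X.P:\Delta}\,[\mathrm{Rec}]
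$$

$$
\frac{\Gamma\vdash P:\Delta\qquad\Gamma\vdash Q:\Delta'}{\Gamma\vdash P\mid Q:\Delta,\Delta'}\,[\mathrm{Par}]\qquad
\frac{\Gamma\vdash P:\Delta,\Delta_s\qquad\Delta_s\text{ correct}}{\Gamma\vdash(\nu s)P:\Delta}\,[\mathrm{Res}]
$$

$$
\frac{\Gamma\vdash e:\mathsf{bool}\qquad\Gamma\vdash P:\Delta\qquad\Gamma\vdash Q:\Delta}{\Gamma\vdash\mathsf{if}\ e\ \mathsf{then}\ P\ \mathsf{else}\ Q:\Delta}\,[\mathrm{If}]\qquad
\frac{\Gamma\vdash P:\Delta\qquad\Delta\sqsubseteq\Delta'}{\Gamma\vdash P:\Delta'}\,[\mathrm{Sub}]
$$

Rule [Sum] derives $\Gamma\vdash\sum_i\pi_i.P_i:\Delta$ from two conditions on each summand. Let $\pi_i$ have the form $c[q]\dagger m$, and write $\Delta=\Delta_0,c{:}T$.

**(a)** Every branch of $T$ is matched by a summand with subject $c$ and the same role, direction and label.

**(b)** There is a branch $q\dagger m(S).V\prec T$ satisfying the relevant line below.

| $\pi_i$ | Premises |
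|---|---|
| sends $e$ | $\Gamma\vdash e:S$ and $\Gamma\vdash P_i:\Delta_0,c{:}V$ |
| sends $c'$ | $\Delta_0=\Delta_1,c'{:}S$ and $\Gamma\vdash P_i:\Delta_1,c{:}V$ |
| receives $x$ | $\Gamma,x{:}S\vdash P_i:\Delta_0,c{:}V$ |
| receives $y$ | $\Gamma\vdash P_i:\Delta_0,c{:}V,y{:}S$ |

We omit an empty $\Gamma$. Typing is invariant under renaming a channel to a fresh one.

**Theorem 3.5 (Type Soundness).** *If $\vdash P:\emptyset$, then $P$ is not faulty.*

The proof is in Appendix A.

## 4 Operational and Denotational Preciseness

This section proves the two preciseness results.

### 4.1 Operational Preciseness

**Definition 4.1 (Operational Preciseness [8]).** A pair $(T',T)$ of closed session types is *sound* if the following holds for every endpoint $s[p]$ with $p$ not a role of $T$, and every $\mathbb C$:

> if $\vdash Q:s[p]{:}T$ implies $\vdash\mathbb C[Q]:\emptyset$ for all $Q$, then no $P$ with $\vdash P:s[p]{:}T'$ makes $\mathbb C[P]$ faulty.

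Subtyping is *operationally precise* if $T'\leqslant T$ holds exactly for the sound pairs.

**Theorem 4.2 (Soundness).** *If $T'\leqslant T$, then $(T',T)$ is sound.*

*Proof.* By [Sub], a process $P$ typed by $s[p]{:}T'$ is typed by $s[p]{:}T$. Hence $\vdash\mathbb C[P]:\emptyset$, and Thm. 3.5 applies. ∎

**Sinks (Step 1).** A process can discharge its obligations on a channel by delegating it forever. For distinct roles $a,b$, let

$$
\begin{aligned}
\mathrm{loop}(a,b)&=\mu X.\,u[a][b]?m(y).\,u[a][b]!m\langle y\rangle.X,\\
\mathrm{sink}(c)&=(\nu u)\big(u[a][b]!m\langle c\rangle.\mathrm{loop}(a,b)\;\mid\;\mathrm{loop}(b,a)\big).
\end{aligned}
$$

**Lemma 4.3 (Sinks).** *For every closed session type $T$, we have $\vdash\mathrm{sink}(c):c{:}T$.*

*Proof.* Let $L_a=\mu\mathbf t.\,b?m(T).b!m(T).\mathbf t$ and $L_b=\mu\mathbf t.\,a?m(T).a!m(T).\mathbf t$. By [Sum] and [Rec], the two loops are typed by $u[a]{:}L_a$ and $u[b]{:}L_b$. So the body of the sink is typed by

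$$c{:}T,\quad u[a]{:}\,b!m(T).L_a,\quad u[b]{:}L_b.$$

The endpoints of $u$ have dual types and exchange $m$ forever in alternating directions. Their context is therefore correct, and [Res] applies. ∎

**Testers (Step 2).** Fix closed session types $T'$ and $T$, and the following data.

- $\mathcal U$ is the finite set of session types reachable from $T'$ and $T$ through continuations and payloads, including $T'$ and $T$.
- $\mathcal R$ is a finite set of at least two roles that includes all roles occurring in $\mathcal U$.
- $p$ is a role outside $\mathcal R$, and $\bot$ is a label not occurring in $\mathcal U$.
- $H=\mathcal R\times\{!,?\}$ is arranged in a cycle, with successor $h\mapsto h^+$.

A *goal* is a pair $g=(U,q\dagger)\in\mathcal U\times H$, and $q$ is its *leader*. It says that $p$ should now have type $U$ and that the head $q\dagger$ is to be tried. We also use goals as labels.

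**Definition 4.4 (Testers).** For $q,r\in\mathcal R$, define types by the equations

$$
\begin{aligned}
E_r(U,q\dagger)&=\textstyle\sum_{g}\ q?g.\,E_r(g) &&\text{if } r\neq q &&\text{(listen)}\\
E_q(U,q\dagger)&=\textstyle\sum_{q\dagger m(S).V\prec U}\ p\bar\dagger m(S).\,N_q(V) &&\text{if } q\dagger\in\mathrm{hd}(U) &&\text{(serve)}\\
E_q(U,q\dagger)&=p\bar\dagger\bot.\mathsf{end}\;+\;A_q(U,(q\dagger)^+) &&\text{if } q\dagger\notin\mathrm{hd}(U) &&\text{(trap)}\\
N_q(V)&=\textstyle\sum_{h\in H}A_q(V,h)\\
A_q(g)&=r_1!g.\ \cdots\ .r_k!g.\,E_q(g).
\end{aligned}
$$

Here $r_1,\dots,r_k$ lists $\mathcal R\setminus\{q\}$, **with the leader of $g$ last** unless that leader is $q$. We say that $A_q(g)$ *announces* $g$. The *tester* for $g$ is

$$\Theta_s(g)=\{\,s[r]{:}E_r(g)\mid r\in\mathcal R\,\},$$

and $\Theta_s(g;W)$ denotes $\Theta_s(g),\,s[p]{:}W$.

**Lemma 4.5 (Testers).** *For every goal $(U,h)$, the context $\Theta_s((U,h);U)$ is correct.*

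*Proof.* Consider first an announcement $A_q(g)$, begun when all other roles of $\mathcal R$ listen to $q$. A role $r$ that has received $g$ has type $E_r(g)$. Until the last message is delivered, such a role is not the leader of $g$, so it is listening again. Thus, during the announcement:

- $q$ is the only role of $\mathcal R$ with an output;
- the next recipient listens to $q$ and accepts every goal;
- no role of $\mathcal R$ has a head towards $p$.

So there is no mismatch, $p$ cannot move whatever its type, and the announcement runs until the tester is $\Theta_s(g)$. The same holds from $N_q(V)$, whose first step can choose any goal $(V,h)$.

Now consider $\Theta_s((U,q\dagger);U)$. The only head towards $p$ in the tester is the head $p\bar\dagger$ of $q$.

- In case (trap), $U$ has no matching head. The only possibility is to announce $(U,(q\dagger)^+)$.
- In case (serve), the branches of $q$ are exactly the duals of the $q\dagger$-branches of $U$. There is no mismatch, and every enabled step gives $p$ some type $V$ and $q$ the type $N_q(V)$. An announcement follows.

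Either way, this *round* ends in a context of the form $\Theta_s((V,h);V)$. This proves safety.

Every reachable context enables a step, so a fair path is an infinite sequence of rounds. Every role of $\mathcal R$ moves in every round. Suppose that $p$ has type $U\ne\mathsf{end}$. While $p$ does not move, the goals run through $(U,h),(U,h^+),\dots$. One of them is a case of (serve), and there $p$ moves. So the path is live. ∎

**Example 4.6 (Testers).** Let $U=q!m_1.\mathsf{end}+r?m_2.\mathsf{end}$. Under the goal $(U,r?)$, the role $r$ insists on sending $m_2$ while $q$ listens to $r$. If $p$ has the type $q!m_1.\mathsf{end}$, then $p$ waits for $q$, $q$ waits for $r$, and $r$ waits for $p$.

Under the goal $(U,r!)$, the role $r$ offers $p?\bot$. This has no effect on $U$, but it causes a label mismatch with $U+r!m_3.\mathsf{end}$.

**Refutations (Step 3).** From now on, each typing context to be refuted concerns one session, and its payloads are basic or in $\mathcal U$. The testers and their reducts have this form.

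**Definition 4.7 (Refutation and Separation).** An *implementation* of $\Delta$ is a parallel composition $\prod_{c\in\mathrm{dom}\,\Delta}P_c$ with $\vdash P_c:c{:}\Delta(c)$ for each $c$. A context over $s$ is *refutable* if $(\nu s)P$ is faulty for one of its implementations $P$.

For $W,U\in\mathcal U$, write $W\mathrel\#U$ if $\Theta_s((U,h);W)$ is refutable for some $h\in H$. The choice of $s$ is immaterial. If $S'$ or $S$ is basic, write $S'\mathrel\#S$ if $S'\ne S$.

Sinks implement every context, but they never use their endpoints. To expose one layer of a type $W=\sum_{i\in I}q_i\dagger_im_i(S_i).V_i$ on an endpoint $c$, let $J\subseteq I$ index the outputs with session payloads. An *offer* of $W$ on $c$ is a process

$$
(\nu u_j)_{j\in J}\Big(\ \sum_{i\in I}\pi_i.\Big(P_i\mid K_i\mid\prod_{j\in J\setminus\{i\}}\mathrm{sink}(u_j[p])\Big)\ \ \Big|\ \ \prod_{j\in J}R_j\ \Big),
$$

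where $\pi_i$ has the form $c[q_i]\dagger_im_i$ and:

- the *continuation* $P_i$ is typed by $c{:}V_i$;
- an input $\pi_i$ binds a variable $z_i$, and the *consumer* $K_i$ is typed using only $z_i{:}S_i$;
- an output $\pi_i$ sends $u_i[p]$ if $i\in J$, and a constant of type $S_i$ otherwise, and then $K_i=\mathbf 0$;
- the *partner* $R_j$ implements $\Theta_{u_j}(S_j,h_j)$ for some $h_j\in H$.

**Every offer is typed by $c{:}W$.** Indeed, [Par], Lem. 4.3 and [Sum] type the sum by $c{:}W$ together with the entries $u_j[p]{:}S_j$. Lem. 4.5 then justifies each restriction.

Unless we say otherwise, continuations, consumers and partners are made of sinks, with $\mathbf 0$ as the consumer of a basic value.

**Lemma 4.8 (Communication).** *Let $a\neq b$ and $b!m(S).V\prec\Delta(s[a])$. Then $\Delta$ is refutable in each of the following cases.*

1. *$\Delta(s[b])$ has the head $a?$ but no branch $a?m$.*
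2. *$a?m(S').V'\prec\Delta(s[b])$ and $S'\mathrel\#S$.*
3. *$a?m(S').V'\prec\Delta(s[b])$, and changing the types of $s[a],s[b]$ to $V,V'$ gives a refutable context.*

*Proof.* Implement $s[a]$ and $s[b]$ by offers, and by default the other endpoints by sinks. Scope extrusion brings the two sums together. In case 1, [E-Lab] applies. In cases 2 and 3, [E-Sort] applies if exactly one of $S,S'$ is basic. Otherwise [Com] applies, and we choose the components of the two matching branches as follows.

*Case 2, basic types.* Choose the consumer

$$
\begin{aligned}
&\mathsf{if}\ x\ \mathsf{then}\ \mathbf 0\ \mathsf{else}\ \mathbf 0&&\text{if }S'=\mathsf{bool},\\
&(\nu u)\big(u[a][b]!m\langle\mathsf{succ}(x)\rangle.\mathbf 0\mid u[b][a]?m(x').\mathbf 0\big)&&\text{if }S'=\mathsf{int}.
\end{aligned}
$$

It is typed using $x{:}S'$. On receiving a constant of the other basic type, it reaches an error by [E-Cond] or [E-Eval].

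*Case 2, session types.* By hypothesis, there are an implementation $R$ of some $\Theta_u(S,h)$ and a process $P$ typed by $u[p]{:}S'$ such that $(\nu u)(P\mid R)$ is faulty. Let the sender send $u[p]$, with partner $R$. Let the consumer be $P$ with $u[p]$ renamed to the input variable. After the communication, $u$ occurs only in $P$ and $R$. The result is thus congruent to some $\mathbb C[(\nu u)(P\mid R)]$, which is faulty.

*Case 3.* Take an implementation $\prod_cP_c$ that refutes the new context. Use $P_{s[a]}$ and $P_{s[b]}$ as the two continuations, and use $P_c$ for every other endpoint $c$. After the communication, $s$ occurs only in the $P_c$. The result is congruent to some $\mathbb C[(\nu s)\prod_cP_c]$, which is faulty. ∎

**Lemma 4.9 (Locks).** *If $W,U\in\mathcal U$ and $q\dagger\in\mathrm{hd}(U)\setminus\mathrm{hd}(W)$, then $\Theta_s((U,q\dagger);W)$ is refutable.*

*Proof.* Implement every endpoint by an offer, except that $s[p]$ is implemented by $\mathbf 0$ if $W=\mathsf{end}$. Moving the partners and their restrictions outside $(\nu s)$ gives $\mathbb C[(\nu s)Q]$, where $Q$ is the parallel composition of the sums.

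Each sum mentions only one endpoint of $s$ and contains no conditional or $\mathsf{err}$, so it satisfies $\mathrm{top}$ vacuously for the other endpoints. By (serve) and (listen),

$$\mathrm{top}(Q,s[q],p\bar\dagger)\qquad\text{and}\qquad\mathrm{top}(Q,s[r],q?)\quad\text{for all } r\in\mathcal R\setminus\{q\}.$$

If $W\ne\mathsf{end}$, there is a 3-plock from $s[p]$. A summand of $p$ addressed to $q$ has direction $\bar\dagger$, so it satisfies (L1). Any other summand satisfies (L2) with $r_i=q$.

If $W=\mathsf{end}$, then $s[p]$ does not occur in $Q$, so $\mathrm{top}(Q,s[p],q\bar\dagger)$ holds. By (L1), there is a 3-plock from $s[q]$. ∎

**Completeness (Step 4).** It remains to compare these two lemmas with Def. 3.2.

**Theorem 4.10 (Preciseness).** *The subtyping $\leqslant$ is operationally precise.*

*Proof.* Soundness is Thm. 4.2. For completeness, fix $T',T$ as above. Let $\mathcal S$ be the complement of $\#$ on $\mathcal U\cup\{\mathsf{int},\mathsf{bool}\}$. We show that $\mathcal S$ is a simulation.

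Let $W\,\mathcal S\,U$. If either type is basic, they are equal. Otherwise, none of the contexts $\Delta_h=\Theta_s((U,h);W)$ is refutable.

*(S1).* Lem. 4.9 gives $\mathrm{hd}(U)\subseteq\mathrm{hd}(W)$. Suppose that $q\dagger\in\mathrm{hd}(W)\setminus\mathrm{hd}(U)$. In $\Delta_{q\dagger}$, the only branch of $q$ towards $p$ is $p\bar\dagger\bot$, and $\bot$ does not occur in $W$. So Lem. 4.8(1) refutes $\Delta_{q\dagger}$, whichever of the two is the sender.

*(S2).* Let $q\dagger$ be a common head. In $\Delta_{q\dagger}$, the branches of $q$ are the duals of the $q\dagger$-branches of $U$. An output of $W$ missing from $U$, or an input of $U$ missing from $W$, would refute $\Delta_{q\dagger}$ by Lem. 4.8(1).

*(S3).* Let $q\dagger m(S').V'\prec W$ and $q\dagger m(S).V\prec U$. In $\Delta_{q\dagger}$, the role $q$ has the branch $p\bar\dagger m(S).N_q(V)$. By Lem. 4.8(2), the receiver's payload is related by $\mathcal S$ to the sender's. That is, $S'\,\mathcal S\,S$ if $\dagger={?}$, and $S\,\mathcal S\,S'$ if $\dagger={!}$.

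Suppose that $V'\mathrel\#V$, so that some $\Theta_s((V,h);V')$ is refutable. This context is obtained from $\Delta_{q\dagger}$ by exchanging $m$ between $p$ and $q$ and then announcing $(V,h)$. Applying Lem. 4.8(3) backwards along these exchanges refutes $\Delta_{q\dagger}$, a contradiction. Hence $V'\,\mathcal S\,V$.

So $\mathcal S\subseteq{\leqslant}$, and $T'\not\leqslant T$ implies $T'\mathrel\#T$. In that case there are an implementation $R$ of some $\Theta_s(T,h)$ and a process $P$ typed by $s[p]{:}T'$ such that $\mathbb C[P]$ is faulty, where $\mathbb C=(\nu s)([\,]\mid R)$. By [Par], [Res] and Lem. 4.5, $\vdash\mathbb C[Q]:\emptyset$ whenever $\vdash Q:s[p]{:}T$. Therefore $(T',T)$ is not sound. ∎

### 4.2 Denotational Preciseness

Interpret a closed session type $T$ by $[\![T]\!]=\{P\mid{}\vdash P:y{:}T\}$.

**Corollary 4.11 (Denotational Preciseness).** *$T'\leqslant T$ if and only if $[\![T']\!]\subseteq[\![T]\!]$.*

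*Proof.* The forward direction is [Sub]. Conversely, the inclusion and renaming show that every process typed by $s[p]{:}T'$ is typed by $s[p]{:}T$. Then $(T',T)$ is sound by Thm. 3.5, and $T'\leqslant T$ by Thm. 4.10. ∎

## 5 Related Work and Conclusion

**Preciseness of Subtyping.** Operational preciseness originates with Ligatti et al. [7]. Chen et al. [2] proved it for binary sessions using characteristic processes and an inductive negation of subtyping. Dezani-Ciancaglini et al. [3] and Ghilezan et al. [5] treated a single multiparty session using characteristic global types. Our announcements descend from their idea of informing all other roles after each communication.

The closest work is that of Masters and Yoshida [8], to whom the theorem and the notion of 3-plock are due. We also take three ideas from their proof: a fresh label detects a forbidden head; idle roles wait for the active one, so that a missing head becomes a 3-plock; and an output carries an endpoint of a fresh session equipped with a live partner.

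Our proof differs in three respects. Sinks and one-layer offers replace recursive characteristic processes and their fidelity lemma. Passing the lead replaces the scheduler and its commands, which are indexed by sets of messages. Finally, the simulation argument replaces the negation rules and the induction over them.

**Simulations and Typing Systems.** Defining session subtyping by simulations is due to Gay and Hole [4]. Bernardi and Hennessy [1] characterise binary higher-order subtyping behaviourally, and their proof also rests on every type having a compliant partner. Sinks play the part of the divergent term that inhabits every type in languages with general recursion.

Mixed choice subtyping comes from Peters and Yoshida [9]. Li and Stutz [6] also give a typing system for mixed choice with delegation and interleaving. Appendix A follows the subject reduction method of Scalas and Yoshida [10], as adapted in [8], and we claim no novelty for it.

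**Conclusion.** Completeness for the full mixed choice calculus needs only one universal inhabitant, one family of testers and one coinduction. We have not treated the subcalculi or the algorithms of [8]. In particular, sinks rely on delegation, so the delegation-free fragment needs a different inhabitant.

## A Appendix for Type Soundness (§3)

The relation $\sqsubseteq$ is a preorder, so every derivation can be taken to end with a syntax-directed rule followed by one [Sub]. By (S1), subtyping preserves heads, and hence also the property of being $\mathsf{end}$.

**Lemma A.1 (Occurrences).** *Let $\Gamma\vdash P:\Delta$.*

1. *$\mathrm{chan}(P)\subseteq\mathrm{dom}\,\Delta$ and $\mathrm{act}(\Delta)\subseteq\mathrm{chan}(P,\Gamma)$.*
2. *If $X$ is free in $P$ and $c\in\mathrm{dom}\,\Gamma(X)\setminus\mathrm{chan}(P)$, then $\Gamma(X)(c)\leqslant\Delta(c)$.*
3. *If $c\in\mathrm{chan}(P)$ and $\mathrm{top}(P,c,h)$, then $\mathrm{hd}(\Delta(c))=\{h\}$.*

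*Proof.* In every rule, a free channel in the context of a premise remains in the conclusion. It keeps its type up to subtyping unless it occurs in the prefix being typed.

(1) The first inclusion follows because [Sum] puts the channels of its prefixes in the domain. The second is by induction. It is immediate for [Nil] and [Var], and is the side condition of [Rec]. In the other rules, an active channel of the conclusion occurs in a prefix or is active in a premise.

(2) Follow $c$ from a [Var] leaf for $X$ to the root.

(3) On the way from the root to an occurrence of $c$, take the first sum that has $c$ in one of its prefixes. This sum satisfies $\mathrm{top}$, so all its prefixes containing $c$ have subject $c$ and head $h$. By conditions (a) and (b) of [Sum], the type of $c$ there has the single head $h$. The type $\Delta(c)$ is a supertype of it. ∎

**Lemma A.2 (Substitution).**

1. *Typing is preserved by renaming a channel to a fresh one, by substituting a value of type $S$ for $x{:}S$, and by deleting from all contexts a channel that does not occur in the process.*
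2. *If $\vdash\mu X.P:\Delta$, then $\vdash P\{\mu X.P/X\}:\Delta$.*

*Proof.* Each operation in (1) sends rule instances to rule instances.

For (2), there is $\Delta_0\sqsubseteq\Delta$ with $X{:}\Delta_0\vdash P:\Delta_0$ and $\vdash\mu X.P:\Delta_0$. Graft the second derivation onto the leaves for $X$ in the first. Only the side conditions of inner instances of [Rec] need checking.

Consider such an instance, typing $Q$ by $\Delta_1$. Its side condition could only be lost for a channel $c\in\mathrm{act}(\Delta_1)\setminus\mathrm{chan}(Q)$ with $X$ free in $Q$ and $c\in\mathrm{dom}\,\Delta_0$. By Lem. A.1(2), $c\in\mathrm{act}(\Delta_0)$. By Lem. A.1(1), $c$ occurs in $\mu X.P$, and hence in $Q$ after the substitution. ∎

**Lemma A.3 (Precongruence).** *If $\vdash P:\Delta$ and $P\Rrightarrow P'$, then $\vdash P':\Delta$.*

*Proof.* A final [Sub] can be pushed into the premises of [Par] and [Res], so these two rules are invertible. Also, $\vdash\mathbf 0:\Delta$ holds exactly when $\mathrm{act}(\Delta)=\emptyset$, and the empty context is correct. These facts give the monoid laws, $(\nu s)\mathbf 0\equiv\mathbf 0$, the swapping of restrictions, and closure under parallel composition and restriction. Unfolding is Lem. A.2(2).

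For $(\nu s)(P\mid Q)\Rrightarrow P\mid(\nu s)Q$, where $s$ does not occur in $P$, the entries for $s$ in the context of $P$ have type $\mathsf{end}$ by Lem. A.1(1). Delete them by Lem. A.2(1) and give them to $Q$ by [Sub]. The converse direction is immediate. ∎

**Lemma A.4 (Paths).** *Every context has a fair path, and steps preserve correctness.*

*Proof.* An enabled step stays enabled until one of its endpoints moves. Visit the finitely many pairs of endpoints cyclically, taking a step between the two whenever possible, and stop only if no step is enabled. The resulting path is fair.

Safety is preserved by definition. By the first observation, prefixing a step to a fair path gives a fair path. A suffix of a live path is live, so liveness is preserved too. ∎

**Lemma A.5 (Subject Reduction).** *If $\vdash P:\emptyset$ and $P\to P'$, then $\vdash P':\emptyset$.*

*Proof.* By Lem. A.3, we may assume that $P=(\nu\vec s)(M\mid G)$ and $P'=(\nu\vec s)(M'\mid G)$, where $M\to M'$ is one of the rules of Def. 2.2. Then $\vdash M\mid G:\Delta$, with every $\Delta_s$ correct. By Lem. A.4, it suffices to type $M'\mid G$ by $\Delta$ or by a successor of $\Delta$.

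The case [Cond] is immediate from [If]. The rules [E-Cond] and [E-Eval] cannot apply, since the expressions are closed and well typed.

In the remaining cases, $M$ consists of two sums. One has a summand $s[a][b]!m\langle w\rangle.P_1$, and the other has an input $s[b][a]?$. Let $\Delta_1,\Delta_2$ be the contexts at which [Sum] types them. These are disjoint, so $a\ne b$, and each is $\sqsubseteq$ its part of $\Delta$. We obtain in turn:

$$
\begin{aligned}
&b!m(S_1).V_1\prec\Delta_1(s[a]) &&&&\text{by [Sum]},\\
&b!m(S).V\prec\Delta(s[a]), && S\leqslant S_1,\ V_1\leqslant V &&\text{by (S2), (S3)},\\
&a?m(S').V'\prec\Delta(s[b]), && S'\leqslant S &&\text{by (S1) and safety},\\
&a?m(S_2).V_2\prec\Delta_2(s[b]), && S_2\leqslant S',\ V_2\leqslant V' &&\text{by (S2), (S3)}.
\end{aligned}
$$

By condition (a) of [Sum], the second sum has a summand $s[b][a]?m(z).P_2$. This excludes [E-Lab]. Every such summand is typed against $S_2$, and $S_2\leqslant S_1$. So $S_1$ and $S_2$ are the same basic type or are both session types, which excludes [E-Sort].

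For [Com], substitute for $z$ using Lem. A.2(1). If $w$ is an endpoint, it leaves the context of $P_1$ and enters that of $P_2\{w/z\}$ with the type

$$S_2\leqslant S_1=\Delta_1(w)\leqslant\Delta(w).$$

By [Par] and [Sub], $M'\mid G$ is typed by the successor of $\Delta$ in which $s[a]$ and $s[b]$ have types $V$ and $V'$. ∎

**Lemma A.6 (No 3-plocks).** *If $\vdash P:\emptyset$, then $P$ has no 3-plock.*

*Proof.* Suppose that $P=\mathbb C[(\nu s)Q]$ has one, and use the notation of Def. 2.3. Then $\vdash Q:\Delta$ with $\Delta_s$ correct. By [Sum], the heads of $s[p]$ are exactly the $q_i\dagger_i$. By Lem. A.1(1) and (3), if $\mathrm{top}(Q,s[r],h)$ holds, then $s[r]$ has no head other than $h$. This includes the case where $s[r]$ is absent from $\Delta$.

Consider any reachable context in which $p$, the $q_i$ and the $r_i$ still have their original types.

- A step of $p$ would require some $q_i$ to have the head $p\bar\dagger_i$, which (L1) excludes.
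- By (L2), a role $r_i\neq p$ can communicate only with $p$, so it has no step.
- A role $q_i$ can communicate only with $r_i$, so it has no step either.

Hence these types never change, and $s[p]$ never belongs to an enabled step. A fair path from $\Delta_s$ exists by Lem. A.4, and it is not live. This contradicts correctness. ∎

*Proof of Theorem 3.5.* By Lems. A.3 and A.5, every reduct of $P$ is typed by $\emptyset$. No rule types $\mathsf{err}$, so no reduct has the form $\mathbb C[\mathsf{err}]$. By Lem. A.6, no reduct has a 3-plock. ∎
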